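# Exact harmonic expansion of off-diagonal correlations of lattice impenetrable bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-body density matrix of impenetrable bosons on a one-dimensional lattice. We prove that, at every distance and every filling, it equals an absolutely convergent sum of harmonics, each of which is the Borel sum of its own long-distance series. All coefficients of these series are given by one finite sum over pairs of partitions. This proves the expansion conjectured by Ivanov and Abanov and strengthens it to an exact identity. We then find all singularities of the momentum distribution, which are dense when the filling factor is irrational.

## I. Introduction

Strongly repulsive bosons in one dimension have been realised with cold atoms [1]. Their density correlations are those of free fermions. Their off-diagonal correlations, which determine the momentum distribution, are harder to find. On a lattice, the Jordan–Wigner transformation expresses the one-body density matrix $g_1(R)$ as a Toeplitz determinant of size $R$ [2]. Hydrodynamics predicts that at large $R$ it consists of harmonics with wavenumbers $2\pi k\nu$, where $\nu$ is the filling factor [3].

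For the continuous gas, several terms of this expansion were found in Ref. [4]. For the lattice, Gangardt and Shlyapnikov [5] used replicas to obtain the leading amplitude of each harmonic and the correction of order $R^{-2}$. The dominant term follows rigorously from the Fisher–Hartwig theorem [6], and Riemann–Hilbert methods generate corrections one at a time [7,8]. Refs. [7] conjectured that the complete expansion is a sum of copies of a single series with shifted parameters.

The most detailed results are due to Ivanov and Abanov. They checked this structure to tenth order for the counting statistics of lattice fermions [9] and, assuming it, computed $g_1$ to eleventh order [10]. They left open the proof of the expansion, the polynomial structure of its coefficients to all orders, and whether the separate harmonics can be defined at finite $R$.

Here we prove the expansion and the polynomial structure, and construct the harmonics at every $R\ge1$. We also obtain the general coefficient in closed form. The method is to write the determinant as a sum over particles and holes, and then convert the sums to contour integrals in which the oscillating factors separate exactly.

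The particle–hole weights and the averages over partitions are those of the $zw$- and $z$-measures of Borodin and Olshanski [11]. Labelling terms by a charge and two partitions is familiar from form-factor summations [12] and from isomonodromic tau functions [13]. A similar long-distance series has been conjectured for Painlevé V [14].

Section II introduces the determinants. Section III constructs the harmonics, and Section IV expands them and derives the main results, Eqs. (24)–(26). Section V discusses the momentum distribution and open questions. The technical parts of the proof are in the Appendices.

## II. One-body density matrix and a family of Toeplitz determinants

In the ground state with filling $0<\nu<1$, the function $g_1(R)=\langle\Psi^\dagger_{m+R}\Psi_m\rangle$ is given for $R\ge1$ by [2,5]

$$g_1(R)=\tfrac12\det[g_{j-l}]_{j,l=1}^R .\tag{1}$$

The $g_n$ are the Fourier coefficients of the function equal to $e^{iq}$ for $|q|<\pi\nu$ and to $-e^{iq}$ on the rest of the circle.

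It is convenient to treat a larger family. On $|z|=1$, with principal branches, let

$$\psi^{\alpha,\beta}(z)=(1-z)^\alpha(1-1/z)^\beta,\qquad \psi^{\alpha,\beta}_n=\frac{(-1)^n\,\Gamma(1+\alpha+\beta)}{\Gamma(1+\alpha-n)\Gamma(1+\beta+n)},\tag{2}$$

where $\psi_n$ is the coefficient of $z^n$. For $a=(a_1,a_2)$, $b=(b_1,b_2)$ and $t=e^{i\theta}$, define

$$D_R=\det[f_{j-l}]_{j,l=1}^R,\qquad f(z)=\psi^{a_1,b_1}(z)\,\psi^{a_2,b_2}(t/z).\tag{3}$$

We assume

$$0<\theta<2\pi,\qquad |\mathrm{Re}\,a_i|,\ |\mathrm{Re}\,b_i|<1,\qquad \mathrm{Re}(a_i+b_i)>-\tfrac12,\tag{4}$$

and fix $0<\eta<\frac12$ such that $|\mathrm{Re}\,a_i|,|\mathrm{Re}\,b_i|<\eta+\frac12$. We write

$$\sigma_a=a_1+a_2,\quad \sigma_b=b_1+b_2,\quad A=a_1a_2,\quad B=b_1b_2 .$$

The positive constants $C,\delta$ may change from line to line. They depend only on $a,b,\eta,\theta$, locally uniformly.

Since $\psi^{\alpha,-\alpha}(e^{iq})=e^{i\alpha(q-\pi)}$ for $0<q<2\pi$, and rotating the symbol leaves the determinant unchanged,

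$$g_1(R)=\tfrac12D_R\quad\text{for}\quad a=-b=(\tfrac12,-\tfrac12),\quad\theta=2\pi\nu .\tag{5}$$

In the same way, the generating function for the number $\hat N_R$ of particles on $R$ consecutive sites is

$$\langle e^{2\pi i\kappa\hat N_R}\rangle=e^{i\kappa\theta R}D_R\quad\text{for}\quad a=-b=(-\kappa,-\kappa),\quad\theta=2\pi\nu .\tag{6}$$

By periodicity one may take $|\mathrm{Re}\,\kappa|\le\frac12$, so every complex $\kappa$ is covered. The choice $a_i=b_i=\frac12$ gives Lenard's determinant for $R+1$ impenetrable bosons on a continuous ring [15].

The Toeplitz determinant of each factor in (3) is known exactly [16]. In terms of the Barnes function $G$, the product of the two determinants is

$$d(R)=E\prod_{i=1,2}\frac{G(R+1)G(R+1+a_i+b_i)}{G(R+1+a_i)G(R+1+b_i)},\qquad E=\prod_{i=1,2}\frac{G(1+a_i)G(1+b_i)}{G(1+a_i+b_i)} .\tag{7}$$

We write $d(R)=E\,R^{a_1b_1+a_2b_2}\phi(R)$. For large $R$, the standard integral representation of $\ln G$ gives

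$$\ln\phi(R)=\sum_{i=1,2}\int_0^\infty\frac{ds}{s}\,e^{-Rs}\left[a_ib_i-\frac{(1-e^{-a_is})(1-e^{-b_is})}{4\sinh^2(s/2)}\right].\tag{8}$$

Expanding the bracket in $s$ yields the asymptotic series $\hat\phi=1+O(1/R)$ of $\phi$.

## III. Particle–hole calculation of the harmonics

Label rows and columns by $X_0=\{\frac12,\frac32,\dots,R-\frac12\}$. Both factors of $f$ are square integrable, so

$$f_{j-l}=\sum_{x\in\mathbb Z+1/2}\psi^{a_1,b_1}_{x-l}\,\psi^{a_2,b_2}_{x-j}\,t^{x-j}.$$

The Cauchy–Binet formula gives an absolutely convergent sum over all sets $X$ of $R$ half-integers:

$$D_R=\sum_XT(X),\qquad T(X)=t^{\sum X-\sum X_0}\prod_{i=1,2}\det\big[\psi^{a_i,b_i}_{x-j}\big]_{x\in X,\,j\in X_0}.\tag{9}$$

Each $X$ arises from $X_0$ by adding $n$ particles $p_i\notin X_0$ and making $n$ holes $h_j\in X_0$. Appendix A shows that

$$T(X)=d(R)\,{\det}^2\!\left[\frac1{p_i-h_j}\right]\prod_{i=1}^nv(p_i)\,v(h_i).\tag{10}$$

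To write the weights, put

$$\gamma_a(x)=\frac{\Gamma(x+\frac12+a_1)\Gamma(x+\frac12+a_2)}{\Gamma(x+\frac12)^2},\qquad \epsilon_a=\frac{\sin\pi a_1\sin\pi a_2}{\pi^2}.\tag{11}$$

Then, for half-integers $x>0$ and $0<h<R$,

$$v(R+x)=t^{R+x}\frac{\epsilon_a\gamma_{-a}(x)}{\gamma_b(R+x)},\quad v(-x)=t^{-x}\frac{\epsilon_b\gamma_{-b}(x)}{\gamma_a(R+x)},\quad v(h)=t^{-h}\gamma_b(h)\gamma_a(R-h).\tag{12}$$

We now apply Lindelöf's summation method. On the upward line $L=\{\mathrm{Re}\,x=\eta\}$ introduce

$$dm_\pm(x)=\pm\frac{e^{\pm i(\theta-\pi)x}}{2\cos\pi x}\,dx,\qquad |dm_\pm|\le Ce^{-\delta|x|}\,|dx| .$$

Let $F$ be holomorphic for $\mathrm{Re}\,x\ge\eta$ and tend to zero at infinity. Moving $L$ to the right gives

$$\sum_{x=1/2,\,3/2,\dots}t^{\pm x}F(x)=\int_LF\,dm_\pm .\tag{13}$$

For complex $\theta$ with $0<\mathrm{Re}\,\theta<2\pi$ and $|t^{\pm1}|<1$, Eq. (13) also holds for $F$ of polynomial growth. If instead $F$ is holomorphic and polynomially bounded in the strip $\eta\le\mathrm{Re}\,h\le R-\eta$, the residue theorem in that strip gives

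$$\sum_{h\in X_0}t^{-h}F(h)=\int_LF(y)\,dm_-(y)+t^{-R}\int_LF(R-y)\,dm_+(y).\tag{14}$$

Sum (10) over independent $p_i,h_j$ with a factor $1/n!^2$. Expanding the squared determinant reduces the sums to one variable at a time. We first apply (13) to the particles, whose summands decay as $|x|^{-2-\mathrm{Re}(\sigma_a+\sigma_b)}$. The particles then have real parts $R+\eta$ or $-\eta$, so (14) applies to the holes.

Every variable is now attached to the right ($+$) or left ($-$) edge of $X_0$. The corresponding measures on $L$ are

$$\begin{aligned}
p&=R+x:& dU_+&=\epsilon_a\gamma_{-a}(x)\,\frac{R^{\sigma_b}}{\gamma_b(R+x)}\,dm_+(x),\\
p&=-x:& dU_-&=\epsilon_b\gamma_{-b}(x)\,\frac{R^{\sigma_a}}{\gamma_a(R+x)}\,dm_-(x),\\
h&=R-y:& dV_+&=\gamma_a(y)\,R^{-\sigma_b}\gamma_b(R-y)\,dm_+(y),\\
h&=y:& dV_-&=\gamma_b(y)\,R^{-\sigma_a}\gamma_a(R-y)\,dm_-(y).
\end{aligned}\tag{15}$$

Define

$$Z(R,\omega)=\sum_{n\ge0}\frac1{n!^2}\int{\det}^2\!\left[\frac1{p_i-h_j}\right]\prod_{i=1}^n(\omega\,dU_++dU_-)(p_i)\,(\omega^{-1}dV_++dV_-)(h_i),\tag{16}$$

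and let $Z_k(R)$ be the coefficient of $\omega^k$. The charge $k$ is the number of particles minus the number of holes at the right edge. Restoring the factors omitted from (15), we obtain for every integer $R\ge1$

$$D_R=d(R)\sum_{k=-\infty}^{\infty}t^{kR}R^{k(\sigma_a-\sigma_b)}Z_k(R).\tag{17}$$

The terms of (16) with $n>R$ vanish at $\omega=t^RR^{\sigma_a-\sigma_b}$, but they must be kept in the individual $Z_k$.

To justify the rearrangement, consider (16) for complex $R$ in the half-plane $\Omega=\{\mathrm{Re}\,R\ge2\eta\}$. By Stirling's formula, the $R$-dependent factors in (15) are bounded by $C(1+|x|)^C$, uniformly in $\Omega$. The four measures therefore have uniformly bounded moments of each order. Also $|p_i-h_j|\ge2\eta$, so Hadamard's inequality bounds the squared determinant by $n^n(2\eta)^{-2n}$.

For $|\omega|=1$, the $n$-th term of (16) is thus at most $C^n/n!$. Only $n\ge|k|$ contributes to $Z_k$. Hence $Z_k$ is holomorphic inside $\Omega$, and

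$$|Z_k(R)|\le C^{|k|+1}/|k|!\,.\tag{18}$$

In particular, (17) converges absolutely.

## IV. Perturbation theory to all orders

The integrands in (16) no longer oscillate with $R$ and can be expanded in $1/R$. Appendix B shows that the resulting coefficients $z_j(\omega)$ satisfy

$$\Big|\phi(R)Z(R,\omega)-\sum_{j<N}z_j(\omega)R^{-j}\Big|\le C^{N+1}N!\,|R|^{-N}\tag{19}$$

for all $N\ge0$, $R\in\Omega$ and $|\omega|=1$. Integration over $\omega$ gives the same bound for each $\phi Z_k$.

We use the Nevanlinna–Sokal theorem [17]. Suppose a function is holomorphic for $\mathrm{Re}\,R>R_0>0$ and has an expansion $\sum c_jR^{-j}$ with remainders bounded as in (19). Then $\mathcal B(s)=\sum c_js^j/j!$ continues analytically along $s\ge0$, and throughout that half-plane the function equals its Borel sum $R\int_0^\infty e^{-Rs}\mathcal B(s)\,ds$. Since $2\eta<1$, each $\phi Z_k$ equals its Borel sum for all $R\ge1$. It remains to compute the series.

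Use independent angles $\theta_\pm$ in $dm_\pm$, with $0<\mathrm{Re}\,\theta_\pm<2\pi$, and put $t_\pm=e^{\pm i\theta_\pm}$. All our estimates are locally uniform in $\theta_\pm$, so each coefficient of $Z_k$ is holomorphic in these angles. Its integrands are products of polynomials, functions $\gamma$, and factors $1/(x+y)$.

When $|t_\pm|<1$, we may therefore use (13) backwards. The coefficient becomes a sum over finite sets of half-integer particles and holes of charge $k$. Each summand is found by expanding (10) with the distances to the two edges held fixed. Absolute convergence of this sum is checked in Appendix C.

A configuration of charge zero is described by two partitions $\lambda,\mu$. The points of $X$ near the two edges are $R+\lambda_i-i+\frac12$ and $-\mu_i+i-\frac12$. Let $c$ denote the content of a box (column minus row) and $\mathsf h$ its hook length. Appendix A shows that, for large $R$,

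$$T(X)=d(R)\,t^{|\lambda|-|\mu|}M_\lambda(a)M_\mu(b)W_{\lambda\mu}(R),\qquad M_\lambda(a)=\prod_{\square\in\lambda}\frac{(c-a_1)(c-a_2)}{\mathsf h^2},\tag{20}$$

where

$$\begin{aligned}W_{\lambda\mu}(R)={}&\prod_{\square\in\lambda}\frac{(R+c)^2}{(R+c+b_1)(R+c+b_2)}\prod_{\square'\in\mu}\frac{(R+c')^2}{(R+c'+a_1)(R+c'+a_2)}\\&\times\prod_{\square\in\lambda,\ \square'\in\mu}\left[1-\frac1{(R+c+c')^2}\right]^2\equiv\sum_{n\ge0}\frac{w_n(\lambda,\mu)}{R^n}.\end{aligned}\tag{21}$$

Other charges reduce to this case. The shift $X\mapsto X-k$ is a bijection from charge $k$ to charge zero. By (2),

$$\psi_n^{\alpha,\beta}=(-1)^k\psi_{n-k}^{\alpha-k,\beta+k},\qquad\text{so}\qquad T(X;a,b)=t^{kR}\,T(X-k;a-k,b+k),$$

where $a-k=(a_1-k,a_2-k)$. Equation (20) remains valid for the shifted parameters, because for large $R$ both of its sides are analytic in the shift.

The distances from the particles and holes to their edge add up to $|\lambda|+k^2/2$ on the right and $|\mu|+k^2/2$ on the left. Therefore, coefficient by coefficient in $1/R$,

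$$d(R)R^{k(\sigma_a-\sigma_b)}Z_k\simeq e^{\frac i2k^2(\theta_+-\theta_-)}\Big[d(R)\sum_{\lambda,\mu}t_+^{|\lambda|}t_-^{|\mu|}M_\lambda(a)M_\mu(b)W_{\lambda\mu}\Big]_{\substack{a\to a-k\\ b\to b+k}} .\tag{22}$$

Appendix C evaluates the sum over partitions. Its coefficient of $R^{-n}$ is $(1-t_+)^{-A}(1-t_-)^{-B}P_n$, where $\xi_\pm=t_\pm/(1-t_\pm)$ and

$$P_n=\sum_{l+m\le n}\xi_+^l\xi_-^m\sum_{|\lambda|\le l,\ |\mu|\le m}\binom{-A-|\lambda|}{l-|\lambda|}\binom{-B-|\mu|}{m-|\mu|}M_\lambda(a)M_\mu(b)\,w_n(\lambda,\mu).\tag{23}$$

This sum is finite, so we may continue back to $\theta_\pm=\theta$, where $\xi_\pm=\frac12\left(-1\pm i\cot\frac\theta2\right)$.

Define the formal series $\hat S(R;a,b)=\hat\phi(R)\sum_nP_nR^{-n}$. The shift in (22) changes $a_1b_1+a_2b_2$ by $k(\sigma_a-\sigma_b)-2k^2$. Thus the first $2k^2$ coefficients of $Z_k$ vanish, and $R^{2k^2}\phi Z_k$ is also a Borel sum.

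Combining this with (17), we conclude that **under conditions (4), for every integer $R\ge1$,**

$$\boxed{\begin{gathered}D_R=\sum_{k=-\infty}^\infty t^{kR}\,H(R;a-k,b+k),\\ H(R;a,b)=\frac{R^{a_1b_1+a_2b_2}}{(1-t)^A(1-1/t)^B}\times\text{Borel sum of }E\,\hat S(R;a,b).\end{gathered}}\tag{24}$$

The sum converges absolutely. By Appendix B, the terms with $|k|>K$ add up to $d(R)\,O(R^{10-2K})$, so (24) is also an asymptotic expansion to all orders. For the parameters (6) it proves the expansion conjectured in Ref. [9], including the line $\mathrm{Re}\,\kappa=\frac12$.

For bosons, the $k$-th term has $a=-b=(\frac12-k,-\frac12-k)$ and $A=B=k^2-\frac14$. The relation $G(z+1)=\Gamma(z)G(z)$ gives $E=(-1)^k\sqrt2\,\rho_\infty\Lambda_k^2/\pi$, where

$$\rho_\infty=\frac{G(3/2)^4}{\sqrt2},\qquad\Lambda_k=\prod_{j=1}^{|k|}\frac{\Gamma(j+\frac12)}{\Gamma(\frac32-j)} .$$

Let $\hat S_k=\sum_ns_{k,n}R^{-n}$ be the corresponding series and $S_k(R)$ its Borel sum. Then, **for all $R\ge1$ and $0<\nu<1$,**

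$$\boxed{g_1(R)=\frac{\rho_\infty}{\pi}\left(\frac{\sin\pi\nu}R\right)^{1/2}\sum_{k=-\infty}^\infty(-1)^k\Lambda_k^2\,\frac{e^{2\pi ik\nu R}}{(2R\sin\pi\nu)^{2k^2}}\;S_k(R).}\tag{25}$$

Here $\sigma_a=\sigma_b=0$, so (19) applies directly with $\omega=t^R$. Let $g_1^{(N)}$ be obtained from (25) by keeping the terms $s_{k,n}R^{-n}$ with $2k^2+n<N$. Then

$$|g_1(R)-g_1^{(N)}(R)|\le C^{N+1}N!\,R^{-N-1/2}\qquad(N\ge0,\ R\ge1),\tag{26}$$

uniformly for $\nu$ in compact subsets of $(0,1)$. Choosing $N\approx R/C$ makes the error exponentially small in $R$.

The structure of the coefficients follows from (8), (21) and (23). Each $s_{k,n}$ is a polynomial in $k$ and $i\cot\pi\nu$ with rational coefficients, of degree at most $n$ in the second variable. The series $\hat S$ has two symmetries:

- It is invariant under $(a,b,R)\to(-a,-b,-R)$, as one sees by transposing both partitions.
- It is invariant under $a\leftrightarrow b$, $\xi_+\leftrightarrow\xi_-$, as one sees by exchanging them.

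Hence $i^ns_{k,n}$ is a real polynomial of parity $(-1)^n$ in $k$ and in $\cot\pi\nu$ separately. The same holds for the coefficients of $\ln\hat S_k$, and for the family (6) with $\kappa$ in place of $k$. These properties were observed at finite order in Refs. [9,10].

As a check we evaluate two orders for $b=-a$. Put $\sigma=\sigma_a$, $\tau=a_1^2+a_2^2$, $\zeta=\cot\frac\theta2$ and $\pi_r(\lambda)=\sum_{\square\in\lambda}c^r$. Then

$$\ln W=\frac{\sigma(|\lambda|-|\mu|)}R+\frac{\frac\tau2(|\lambda|+|\mu|)-\sigma[\pi_1(\lambda)-\pi_1(\mu)]-2|\lambda||\mu|}{R^2}+\dots$$

Under the average of Appendix C, $|\lambda|$ has mean $A\xi_+$ and variance $A\xi_+(1+\xi_+)$, and $\pi_1(\lambda)$ has mean $-\sigma A\xi_+^2/2$. For $\mu$, replace $\xi_+$ by $\xi_-$ and $\sigma$ by $-\sigma$. Including (8), we find

$$\ln\hat S=\frac{i\sigma A\zeta}R-\frac{\tau A+\sigma^2A\zeta^2+A^2(1+\zeta^2)}{2R^2}+\frac{a_1^4+a_2^4-\tau}{12R^2}+\dots$$

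For bosons this becomes

$$\ln\hat S_k=\left(k^2-\tfrac14\right)\left[\frac{2k\zeta}{iR}+\frac{(\frac52k^2-\frac18)\zeta^2+\frac43k^2}{(iR)^2}\right]+\dots\tag{27}$$

These are the coefficients $H_1,H_2$ of Ref. [10]. At $k=0$ we recover the correction $-\cot^2\pi\nu/(32R^2)$ of Ref. [5].

## V. Conclusions and prospects

Equation (25) turns the hydrodynamic expansion into an identity valid down to neighbouring sites. Setting $S_k=1$ gives the replica series of Ref. [5], which diverges as a sum over $k$. The Borel sums $S_k$ restore convergence, and no further nonperturbative terms are needed.

The remainder bound also determines the singularities of the momentum distribution

$$n(q)=\nu+2\sum_{R\ge1}g_1(R)\cos qR .$$

Let $q_k=2\pi k\nu$ modulo $2\pi$, and choose $k$ of smallest modulus among the integers giving this point. Let $m_k=2$ if $k\ne0$ and $q_{-k}=q_k$, and $m_k=1$ otherwise. Appendix D shows that, as $u\to0$,

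$$n(q_k+u)=\text{polynomial in }u+\frac{m_k\,\rho_\infty\Lambda_k^2}{\Gamma(2k^2+\frac12)}\left|\frac u{2\sin\pi\nu}\right|^{2k^2-1/2}+O(u^{2k^2}).\tag{28}$$

None of these amplitudes vanishes. For $\nu=r/s$ in lowest terms, $n(q)$ is singular at the $s$ multiples of $2\pi/s$ and real analytic elsewhere. For irrational $\nu$ the points $q_k$ are dense, so $n(q)$ is not infinitely differentiable on any interval.

At $q=2\pi\nu$ the singularity is $|u|^{3/2}$, as expected from the continuous gas [4]. The first derivative is continuous there, and the singularity survives at half filling with $m_1=2$. These two statements correct the discussion in Ref. [5].

Our estimates are not uniform as $\nu\to0$. The series has a term-by-term continuum limit, but the exact identity for the continuous gas needs a separate argument. We have not proved the degree in $\kappa$ or the positivity of the coefficients conjectured in Ref. [9]. Symbols with more than two singularities, which arise for split Fermi seas, are another natural extension.

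## Appendix A: Evaluation of the minors

Let

$$u_i(x)=\frac{1}{\Gamma(R-x+\frac12+a_i)\,\Gamma(x+\frac12+b_i)} .$$

By (4), $u_i$ does not vanish on $X_0$. By (2), for $j\in X_0$ the entry $\psi^{a_i,b_i}_{x-j}$ equals $(-1)^{x-j}u_i(x)$ times a polynomial in $x$ of degree $R-1$. Each minor in (9) is therefore proportional to a Vandermonde determinant $\Delta(X)$, and

$$T(X)=\text{const}\cdot\Delta(X)^2\prod_{x\in X}t^xu_1(x)u_2(x),\qquad T(X_0)=d(R).$$

With $\Pi(x)=\prod_{j\in X_0}(x-j)$, Cauchy's determinant formula gives

$$\frac{\Delta(X)^2}{\Delta(X_0)^2}={\det}^2\!\left[\frac1{p_i-h_j}\right]\prod_i\frac{\Pi(p_i)^2}{\Pi'(h_i)^2}.$$

Here

$$|\Pi(R+x)|=|\Pi(-x)|=\frac{\Gamma(R+x+\frac12)}{\Gamma(x+\frac12)},\qquad|\Pi'(h)|=\Gamma(h+\tfrac12)\Gamma(R-h+\tfrac12).$$

Applying the reflection formula to $\Gamma(\frac12-x+a_i)$ and $\Gamma(\frac12-x+b_i)$ yields (10) and (12).

At charge zero, the right-edge variables are the Frobenius coordinates $x_i=\lambda_i-i+\frac12$ and $y_i=\lambda^T_i-i+\frac12$. The left-edge variables $x'_j,y'_j$ are those of $\mu$. The contents in the $i$-th diagonal hook run from $\frac12-y_i$ to $x_i-\frac12$. Taking products over that hook,

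$$\epsilon_a\gamma_{-a}(x_i)\gamma_a(y_i)=\frac{\prod(c-a_1)(c-a_2)}{\Gamma(x_i+\frac12)^2\,\Gamma(y_i+\frac12)^2},\qquad\frac{\gamma_b(R-y_i)}{\gamma_b(R+x_i)}=\prod\frac{(R+c)^2}{(R+c+b_1)(R+c+b_2)} .$$

The same identities hold at the left edge with $a\leftrightarrow b$. The squared Cauchy determinant factorises as

$${\det}^2\!\left[\frac1{x_i+y_j}\right]{\det}^2\!\left[\frac1{x'_i+y'_j}\right]\prod_{i,j}\left[\frac{(R+x_i+x'_j)(R-y_i-y'_j)}{(R+x_i-y'_j)(R-y_i+x'_j)}\right]^2 .$$

The fraction in the last bracket is the telescoped product of $1-(R+c+c')^{-2}$ over the two hooks. Finally, the Frobenius formula

$$\det\left[\frac1{x_i+y_j}\right]=\frac{\prod_i\Gamma(x_i+\frac12)\Gamma(y_i+\frac12)}{\prod_{\square\in\lambda}\mathsf h}$$

gives (20) and (21).

## Appendix B: Remainder estimates

*Gamma and Barnes factors.* Alongside (8) we have

$$\ln\frac{\gamma_a(u)}{u^{\sigma_a}}=\sum_{i=1,2}\int_0^\infty\frac{ds}s\,e^{-us}\left[a_i-\frac{1-e^{-a_is}}{2\sinh(s/2)}\right].\tag{B1}$$

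In both formulas, the bracket divided by $s$ is holomorphic for $|s|<2\pi$ and for $|\arg s|\le\pi/3$, with at most exponential growth. Rotate the ray to $\arg s=\pm\pi/4$ and use Taylor's formula. The $j$-th coefficient of either asymptotic series is then at most $C^{j+1}j!$. The remainder after $N$ terms is at most $C^{N+1}N!\,|u|^{-N}$ for large $|u|$ with $\mathrm{Re}\,u\ge0$.

*Proof of (19).* Let $\Phi(R)$ be $\phi(R)$ times the $n$-th term of (16), and put $K_n=C^{n+1}/n!$. For each integer $M\ge M_0$, with $M_0$ large, define an approximation $\Phi_M$ by three changes:

1. Restrict all integrations to $|x|,|y|\le M/4$.
2. Replace $R^{-\sigma}\gamma(R\pm x)$ by $(1\pm x/R)^\sigma$ times the exponential of the series (B1) at $u=R\pm x$, truncated at order $\lfloor\varepsilon M\rfloor$.
3. Replace $\ln\phi$ by its series truncated at the same order.

Then $\Phi_M$ is holomorphic in the whole region $|R|\ge M$, including infinity. In that region $|R\pm x|\ge3M/4$ and $|R+x-y|\ge M/2$.

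For a small fixed $\varepsilon$, the $j$-th retained term of each series is $O(e^{-j})$, and for $R\in\Omega$ the truncation error is $O(e^{-\varepsilon M})$. The omitted parts of $L$ have measure $O(e^{-\delta M})$. Changing the $2n+1$ factors one at a time and using Hadamard's inequality, we obtain

$$|\Phi-\Phi_M|\le K_ne^{-\delta M}\quad(R\in\Omega,\ |R|\ge M),\qquad|\Theta_M|\le K_ne^{-\delta M}\quad(|R|\ge M),$$

where $\Theta_{M_0}=\Phi_{M_0}$ and $\Theta_M=\Phi_M-\Phi_{M-1}$ for $M>M_0$.

By Cauchy's estimate, the coefficient of $R^{-j}$ in $\Theta_M$ is at most $K_ne^{-\delta M}M^j$. The sum of these coefficients over $M$ converges. By dominated convergence, it is the coefficient obtained by expanding the original integrand. The remainder of $\Phi$ after $N$ terms consists of three parts:

- For $M\le|R|/2$, the Taylor remainder of $\Theta_M$ is at most $2K_ne^{-\delta M}(M/|R|)^N$.
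- For $M>|R|/2$, the first $N$ Taylor terms of $\Theta_M$ add up to at most $2K_ne^{-\delta M}(2M/|R|)^N$.
- The difference $\Phi-\sum_{M\le|R|/2}\Theta_M$ is $O(K_ne^{-\delta|R|/2})$. This also holds when the sum is empty, since $|\Phi|\le K_n$.

Now $\sum_Me^{-\delta M}M^N\le C^{N+1}N!$ and $e^{-\delta|R|/2}\le N!\,(2/(\delta|R|))^N$. The remainder is therefore at most $K_nC^{N+1}N!\,|R|^{-N}$. Summing over $n$ proves (19).

The angles enter only through the exponential decay of $dm_\pm$. All the bounds, including those on the coefficients, are thus locally uniform in $\theta_\pm$.

*Large charges.* Let $R\ge1$ be real and $k>0$. Write each entry linking a right particle to a left hole as

$$\frac1{R+x-y}=\left[\frac1R+\frac{y-x}{R^2}\right]+\frac{(y-x)^2}{R^2(R+x-y)} .$$

The brackets, extended by zeros, form a matrix of rank at most two. Expand the determinant by linearity in its rows. There are at most $2^n$ terms, and only those with at most two bracket rows survive.

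In each surviving term, multiply the other right-particle rows by $R^3$ and the right-hole columns by $R^{-3}$. This multiplies the determinant by at least $R^{3(k-2)}$. All entries are then bounded by $C(1+|x|)^2(1+|y|)^2$, so Hadamard's inequality gives

$$|Z_k(R)|\le C^{|k|+1}R^{12-6|k|}/|k|!\,.$$

For $k<0$, exchange the edges. Since $|\mathrm{Re}(\sigma_a-\sigma_b)|<4$, the tail bound stated after (24) follows.

## Appendix C: Summation over partitions

For $a=(-N,-N')$ with positive integers $N,N'$, the hook-content formula gives $M_\lambda(a)=s_\lambda(1^N)s_\lambda(1^{N'})$, where $s_\lambda$ is the Schur function. Cauchy's identity then gives

$$\sum_\lambda t^{|\lambda|}M_\lambda(a)=(1-t)^{-A}.$$

Each coefficient of $t$ is polynomial in $a$, so this holds for all $a$. Taking $a_2=\bar a_1$ and using the Cauchy–Schwarz inequality shows that $\sum_{|\lambda|=l}|M_\lambda(a)|$ grows at most polynomially in $l$ for any $a$. Since $w_n$ also grows polynomially, the sums in (22) converge absolutely for $|t_\pm|<1$.

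Define $\langle F\rangle=(1-t)^A\sum_\lambda t^{|\lambda|}M_\lambda(a)F(\lambda)$ and $\xi=t/(1-t)$. We use two results of Ref. [18]. First, the shifted Schur functions $s^*_\rho$ with $|\rho|\le n$ span the polynomial functions of degree at most $n$ that are symmetric in the variables $\lambda_i-i$. Second, they satisfy the binomial formula

$$\frac{s_\lambda(1+u_1,\dots,1+u_N)}{s_\lambda(1^N)}=\sum_\rho\frac{s^*_\rho(\lambda)\,s_\rho(u)}{\prod_{\square\in\rho}(N+c)} ,$$

where the partitions have at most $N$ rows.

For $a=(-N,-N')$, Cauchy's identity shows that the average of the left side is

$$\prod_i(1-\xi u_i)^{-N'}=\sum_\rho\xi^{|\rho|}s_\rho(1^{N'})s_\rho(u).$$

Comparing coefficients of $s_\rho(u)$, and again extending polynomially in $a$, we obtain

$$\langle s^*_\rho\rangle=\xi^{|\rho|}\prod_{\square\in\rho}\frac{(c-a_1)(c-a_2)}{\mathsf h}.$$

The average of a shifted symmetric function of degree $n$ is therefore a polynomial in $\xi$ of degree at most $n$.

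Let $Q$ be a polynomial with $Q(x)-Q(x-1)=x^r$. Then $\pi_r(\lambda)=\sum_i[Q(\lambda_i-i)-Q(-i)]$, so $\pi_r$ is shifted symmetric of degree $r+1$. By (21), the coefficient of $R^{-j}$ in $\ln W$ is a linear combination of $\pi_r(\lambda)$ and $\pi_r(\mu)$ with $r\le j-1$, and of $\pi_r(\lambda)\pi_{r'}(\mu)$ with $r+r'\le j-2$.

Thus $w_n$ has total degree at most $n$. Its average over $\lambda$ and $\mu$ is a polynomial $P_n(\xi_+,\xi_-)$ of total degree at most $n$, and so equals its Taylor polynomial of that degree. Substituting $(1-t)^At^{|\lambda|}=\xi^{|\lambda|}(1+\xi)^{-A-|\lambda|}$ gives (23).

## Appendix D: Singularities of the momentum distribution

By (26), for every $N\geq1$ the function $n(q)$ is a $C^{N-1}$ function plus a finite combination of polylogarithms $\mathrm{Li}_\varsigma(e^{i(q_j\pm q)})$, with $\varsigma=2j^2+n+\frac12$. The function $\mathrm{Li}_\varsigma(e^{iu})$ is analytic for $u\notin2\pi\mathbb Z$. Near $u=0$ it equals $\Gamma(1-\varsigma)(-iu)^{\varsigma-1}$ plus an analytic function.

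At $q=q_k+u$, the smallest exponent among the singular terms is $\varsigma=2k^2+\frac12$. It occurs in $m_k$ conjugate pairs. Each pair contributes the leading amplitude of the $k$-th harmonic in (25), multiplied by

$$\Gamma(1-\varsigma)\left[(iu)^{\varsigma-1}+(-iu)^{\varsigma-1}\right]=\frac{\pi|u|^{\varsigma-1}}{\Gamma(\varsigma)\cos(\pi\varsigma/2)} .$$

Since $\cos(\pi\varsigma/2)=(-1)^k/\sqrt2$, taking $N>2k^2$ proves (28).

For $\nu=r/s$, take $\eta=\frac14$ and group the terms of (17) with equal $q_k$. By (18),

$$g_1(R)=\sum_{j=0}^{s-1}e^{2\pi ijR/s}F_j(R),$$

where each $F_j$ is holomorphic and $O(|R|^{-1/2})$ for $\mathrm{Re}\,R>\frac12$. Apply (13) with $x=R-\frac12$ and with the angle $2\pi j/s\pm q$ reduced to $(0,2\pi)$. The resulting integrals are analytic in this angle. Hence $n(q)$ is real analytic away from the multiples of $2\pi/s$.
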